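\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}

\begin{document}

\title{Real Ehrhart functions and finite sets of translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
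The real Ehrhart function of a convex body $K\subset\R^d$ counts the lattice points in $sK$ for all real $s>0$. By theorems of Royer and Rocha-Neves, $K$ is determined by the real Ehrhart functions of all its integer translates, and it has been asked whether finitely many translates suffice. We answer this question in the negative. For $d\geq3$ and any finite set $W\subset\Z^d$, we construct two distinct lattice $d$-polytopes whose translates by each $w\in W$ have the same real Ehrhart function. For $d\geq4$, we construct a dense set of convex bodies that are not determined by any finite set of integer translates, even one chosen to suit the body. We also prove that every infinite set of integer vectors in general position does suffice.
\end{abstract}

\maketitle

\section{Introduction}

How much of a convex body can be recovered by counting lattice points is a basic question in Ehrhart theory. For a bounded set $X\subset\R^d$, the function
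\[
L_X(s)=\#(sX\cap\Z^d)\qquad(s\in\R_{>0})
\]
is called the {\bf real Ehrhart function} of $X$. It does not change when an element of $\GL_d(\Z)$ is applied to $X$. Since $s$ need not be an integer, it usually does change when $X$ is translated by an integer vector, so each such translate carries new information. For $W\subset\Z^d$, we write
\[
X\sim_W Y\quad\mbox{ if }\quad L_{X+w}(s)=L_{Y+w}(s)\ \mbox{ for all $w\in W$ and $s>0$}.
\]
By a {\bf convex body} we mean a compact convex set with nonempty interior. The following theorem was proved by Royer for rational polytopes \cite{Royer1} and for symmetric convex bodies \cite{Royer2}, and by Rocha-Neves \cite[Theorem 3]{RN} in general.

\begin{theorem}[Royer, Rocha-Neves]\label{thm:RRN}
If $K$ and $K'$ are convex bodies in $\R^d$ with $K\sim_{\Z^d}K'$, then $K=K'$.
\end{theorem}

There is a parallel result for integral dilations and arbitrary translation vectors. Those counts determine a rational polytope up to integer translations \cite{Alh,HMY}, and Freyer and Hofst\"atter \cite{FH} extended this to convex bodies.

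At the end of \cite{RN} it is asked whether a finite set of carefully chosen translations is enough in Theorem \ref{thm:RRN}, with a reference to \cite[Conjecture 7.28]{Robins}. The aim of this paper is to answer that question. If the set may depend on both bodies, then one vector is enough by Theorem \ref{thm:RRN} itself. Two readings remain.

\begin{question}\label{question}\
\begin{itemize}
\item[(A)] Is there a finite set $W\subset\Z^d$ such that $K\sim_WK'$ implies $K=K'$ for all convex bodies $K,K'\subset\R^d$?
\item[(B)] Given a convex body $K\subset\R^d$, is there a finite set $W\subset\Z^d$ such that $K\sim_WK'$ implies $K=K'$ for every convex body $K'$?
\end{itemize}
\end{question}

We call a set $W$ as in (B) a {\bf finite witness set} for $K$.

A simple example shows where the difficulty lies. Let $K=[0,1]^3$, and let $K'$ be its image under the shear $A(x_1,x_2,x_3)=(x_1,x_2,x_3+x_1)$. If the first coordinate of $w$ is zero, then $K'+w=A(K+w)$, so these two translates have the same real Ehrhart function. A similar shear defeats any $W$ lying in a hyperplane. But once $W$ affinely spans $\R^d$, the only affine map fixing every point of $-W$ is the identity, and no single symmetry can help. We will instead move small pieces of the body, using a different rearrangement for each $w\in W$.

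\subsection{First result}
The answer to (A) is negative from dimension three on, already for lattice polytopes.

\begin{theorem}\label{thm:first}
Let $d\geq3$ and let $W\subset\Z^d$ be a set of $m\geq1$ vectors. There are distinct lattice $d$-polytopes $P,Q\subset\R^d$, each having at most $(d+1)2^m$ vertices, such that $P\sim_WQ$.
\end{theorem}

In particular, a set of integer translations that tells apart all lattice $d$-polytopes with at most $N$ vertices has more than $\log_2(N/(d+1))$ elements. Some arithmetic restriction on the translations is needed here. Robins has shown that rational polytopes are told apart by the dilates of their translates by one suitable irrational vector (see the account in \cite[\S1]{FH}).

The proof attaches $2^m$ unimodularly equivalent pyramids to a common polytope. They are indexed by the vertices of an $m$-cube, and we use the even vertices for $P$ and the odd vertices for $Q$. Two-colouring a cube in this way is the classical construction of switching components in tomography \cite{Lorentz,Gardner}. For X-rays, convexity rules out such components when the directions are well chosen, and four directions then determine every planar convex body \cite{GM}. The new point in our setting is that the pyramids can be placed in convex position for every $W$.

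\subsection{Second result}
The polytopes that we construct for Theorem \ref{thm:first} grow with $W$, so they say nothing about (B). With one more dimension, the same construction fits into an arbitrarily small cap of a convex body. This gives a negative answer to (B). Distances between convex bodies are measured in the Hausdorff metric.

\begin{theorem}\label{thm:second}
Let $d\geq4$. The convex bodies in $\R^d$ having no finite witness set are dense. More precisely, there is a dense set of convex bodies $K$ with the following property: for every finite set $W\subset\Z^d$, every neighborhood of $K$ contains continuum many convex bodies $K'$ with $K\sim_WK'$.
\end{theorem}

The bodies in Theorem \ref{thm:second} are not polytopes, and we make no claim about (B) when $K$ is a polytope. Our construction also does not decide (A) for $d=2$, or (B) for $d=2,3$.

\subsection{Third result}
Although finite sets fail, very few translations are needed in Theorem \ref{thm:RRN}. A {\bf lattice hyperplane} is a set $\{x\in\R^d\mid\langle a,x\rangle=k\}$ with $a\in\Z^d\setminus\{0\}$ and $k\in\Z$.

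\begin{theorem}\label{thm:third}
Suppose that $W\subset\Z^d$ is not contained in a finite union of lattice hyperplanes. If $K$ and $K'$ are convex bodies in $\R^d$ with $K\sim_WK'$, then $K=K'$.
\end{theorem}

Together with Theorem \ref{thm:first}, this gives an exact criterion for sets in general position, such as subsets of $\{(n,n^2,\dots,n^d)\mid n\in\Z\}$.

\begin{corollary}\label{cor:criterion}
Let $d\geq3$, and let $W\subset\Z^d$ have only finitely many points in each hyperplane. The following conditions are equivalent.
\begin{itemize}
\item[(1)] $K\sim_WK'$ implies $K=K'$ for all convex bodies $K,K'\subset\R^d$.
\item[(2)] $P\sim_WQ$ implies $P=Q$ for all lattice $d$-polytopes $P,Q\subset\R^d$.
\item[(3)] $W$ is infinite.
\end{itemize}
\end{corollary}

\subsection*{Organization of the paper}
In Section 2 we define switching families of affine maps and explain how they produce convex bodies with equal real Ehrhart functions. Section 3 gives a criterion for such a family to be in convex position. We prove Theorem \ref{thm:first} in Section 4, where we also work out an example. Theorems \ref{thm:second} and \ref{thm:third} are proved in Sections 5 and 6. Section 7 lists the cases that remain.

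\section{Real Ehrhart functions and switching families}

In this section we reduce the construction of bodies with $K\sim_WK'$ to a finite system of strict inequalities. We write $[m]=\{1,\dots,m\}$, and $\sqcup$ denotes a disjoint union.

\subsection{Switching families}
An affine map $f:\R^d\to\R^d$ is {\bf unimodular} if its linear part belongs to $\GL_d(\Z)$.

\begin{lemma}\label{lem:invariance}
If $f$ is unimodular, $X\subset\R^d$ is bounded and $w\in\Z^d$, then
\[
L_{f^{-1}(X)+w}=L_{X-f(-w)}.
\]
\end{lemma}

\begin{proof}
Let $A$ be the linear part of $f$. Then $f(x)=A(x+w)+f(-w)$, so $f^{-1}(X)+w=A^{-1}(X-f(-w))$. The map $A^{-1}$ preserves $\Z^d$ and commutes with dilations.
\end{proof}

Let $m\geq1$. We say that a family $(f_S)_{S\subset[m]}$ of unimodular maps is a {\bf switching family} for $W\subset\Z^d$ if, for each $w\in W$, there is a $j\in[m]$ such that
\[
f_S(-w)=f_{S\cup\{j\}}(-w)\quad\mbox{ for all }S\subset[m].
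\]

\begin{lemma}\label{lem:switch}
Let $(f_S)$ be a switching family for $W$. For any bounded set $X\subset\R^d$ and any $w\in W$, one has
\[
\sum_{\#S\ \ev}L_{f_S^{-1}(X)+w}=\sum_{\#S\ \od}L_{f_S^{-1}(X)+w}.
\]
\end{lemma}

\begin{proof}
Take $j$ as in the definition, and pair each $S\not\ni j$ with $S\cup\{j\}$. The two sets have opposite parities, and their terms are equal by Lemma \ref{lem:invariance}.
\end{proof}

\subsection{Attaching pyramids}
We apply Lemma \ref{lem:switch} to a flat pyramid whose copies sit on facets of one convex set.

Fix a switching family $(f_S)$ for $W$ and a non-constant affine function $\alpha:\R^d\to\R$. Let $B\subset\{\alpha=0\}$ be a $(d-1)$-simplex, and let $R\subset\R^d$ be a compact set, possibly empty. We assume that, for every $S\subset[m]$,
\begin{equation}\label{eq:position}
\alpha\big(f_S(x)\big)<0\quad\mbox{ for all }x\in R\cup\bigcup_{T\neq S}f_T^{-1}(B).
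\end{equation}
Choose a point $p$ in the relative interior of $B$ and a vector $v$ with $\alpha(p+v)=1$. For $\varepsilon>0$, let $q=p+\varepsilon v$ and $C=\conv(B\cup\{q\})$. For a collection $\F$ of subsets of $[m]$, define
\[
K_0=\conv\Big(R\cup\bigcup_{S\subset[m]}f_S^{-1}(B)\Big),\qquad
K_\F=\conv\big(K_0\cup\{f_S^{-1}(q)\mid S\in\F\}\big).
\]
We write $K_\ev$ and $K_\od$ for $K_\F$ when $\F$ consists of all subsets of even and of odd cardinality, respectively.

\begin{proposition}\label{prop:attach}
Assume \eqref{eq:position}. If $\varepsilon>0$ is sufficiently small, then for every $\F$ one has
\begin{equation}\label{eq:decomp}
K_\F=K_0\sqcup\bigsqcup_{S\in\F}f_S^{-1}(C\setminus B).
\end{equation}
Moreover, $K_\ev$ and $K_\od$ are distinct convex bodies with $K_\ev\sim_WK_\od$.
\end{proposition}

\begin{proof}
By continuity, there is an $\varepsilon_0>0$ such that \eqref{eq:position} remains true when $B$ is replaced by $C_0=\conv(B\cup\{p+\varepsilon_0v\})$. Hence
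\[
Y=\bigcup_{S\subset[m]}f_S\Big(R\cup\bigcup_{T\neq S}f_T^{-1}(C_0)\Big)
\]
is a compact subset of $\{\alpha<0\}$. Let $\varepsilon\leq\varepsilon_0$, so that $C\subset C_0$. For $x\in Y$, the segment $[x,q]$ meets $\{\alpha=0\}$ at the point
\[
q+\frac{\varepsilon}{\varepsilon-\alpha(x)}(x-q).
\]
As $\varepsilon\to0$, this point tends to $p$ uniformly in $x\in Y$, so it lies in $B$ when $\varepsilon$ is small. For such $\varepsilon$, the set $Y$ is contained in the convex cone
\[
\Gamma=\{q+t(b-q)\mid b\in B,\ t\geq0\}.
\]
Note that $\Gamma\cap\{\alpha=0\}=B$.

We prove \eqref{eq:decomp} by induction on $\#\F$, the case $\F=\varnothing$ being trivial. Let $S\notin\F$ and put $Z=f_S(K_\F)$. The set $Z$ is the convex hull of $B$ and a subset of $Y$. Therefore
\begin{equation}\label{eq:below}
B\subset Z\subset\Gamma\cap\{\alpha\leq0\}.
\end{equation}
For $x\in Z$, the segment $[x,q]$ lies in $\Gamma$, so it meets $\{\alpha=0\}$ at a point $b\in B$. Then $[x,b]\subset Z$ and $[b,q]\subset C$. Since $\alpha>0$ on $C\setminus B$, we get
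\[
\conv(Z\cup\{q\})=Z\sqcup(C\setminus B).
\]
Applying $f_S^{-1}$ gives \eqref{eq:decomp} for $\F\cup\{S\}$.

The sets $K_\ev$ and $K_\od$ are compact and convex, and each contains a copy of the $d$-simplex $C$. The point $f_\varnothing^{-1}(q)$ belongs to $K_\ev$, and by \eqref{eq:below} it does not belong to $K_\od$. Finally, $K_\ev\sim_WK_\od$ follows from \eqref{eq:decomp} and Lemma \ref{lem:switch} with $X=C\setminus B$.
\end{proof}

\section{Switching families and tangent lines of a parabola}

In this section we describe the switching families that we will use, and give a criterion for the inequalities \eqref{eq:position}. Let $d\geq3$. We write a point of $\R^d$ as
\[
x=(y,u,z),\qquad y=(x_1,\dots,x_{d-2}),\quad u=x_{d-1},\quad z=x_d,
\]
and denote the standard basis by $e_1,\dots,e_d$.

Fix $w_1,\dots,w_m\in\Z^d$. By {\bf triangular data} for these vectors we mean affine functions with integer coefficients
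\[
\lambda_j(y),\quad\mu_j(y,u)\quad(1\leq j\leq m),\qquad\nu_{ij}(y,u)\quad(1\leq i<j\leq m),
\]
such that $\lambda_j$ and $\mu_j$ vanish at $-w_j$, and $\nu_{ij}$ vanishes at both $-w_i$ and $-w_j$. Here we regard them as functions on $\R^d$ that do not depend on the remaining coordinates. For $S\subset[m]$, put
\[
\lambda_S=\sum_{j\in S}\lambda_j,\qquad
\varphi_S=\sum_{j\in S}\mu_j+\sum_{i,j\in S,\ i<j}\nu_{ij},
\]
and define
\begin{equation}\label{eq:family}
f_S(y,u,z)=\big(y,\ u-\lambda_S(y),\ z+\varphi_S(y,u)\big).
\end{equation}

\begin{lemma}\label{lem:triangular}
The maps \eqref{eq:family} preserve $\Z^d$ and form a switching family for the set $\{w_1,\dots,w_m\}+\Z e_d$.
\end{lemma}

\begin{proof}
Each $f_S$ has integer coefficients, and its linear part is triangular with ones on the diagonal. At a point of $-w_j+\Z e_d$, all the functions that carry the index $j$ vanish. So the value of $f_S$ at such a point does not change when $j$ is added to $S$.
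\end{proof}

For $p=(y_0,u_0,z_0)$ and $T\subset[m]$, put $u_T=u_0+\lambda_T(y_0)$. Then
\begin{equation}\label{eq:inverse}
f_T^{-1}(p)=\big(y_0,\ u_T,\ z_0-\varphi_T(y_0,u_T)\big),
\end{equation}
and the last coordinate of $f_S(f_T^{-1}(p))$ is
\begin{equation}\label{eq:last}
z_0+\varphi_S(y_0,u_T)-\varphi_T(y_0,u_T).
\end{equation}
To obtain \eqref{eq:position}, we want this number to be smaller than $z_0$ whenever $S\neq T$. In other words, among the $2^m$ linear polynomials $\varphi_S(y_0,\cdot)$, the one indexed by $T$ should be the largest at $u_T$. Tangent lines of a parabola have this property. They also depend quadratically on the point of tangency, which is why the terms $\nu_{ij}$ are enough.

From now on, let
\[
n_j=2^{j-1},\qquad n_S=\sum_{j\in S}n_j,\qquad\kappa=\frac1{5m^2}.
\]
The numbers $n_S$ are the distinct integers $0,1,\dots,2^m-1$.

\begin{lemma}\label{lem:parabola}
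Let $p=(y_0,u_0,z_0)$ and $\gamma,\eta>0$. Suppose that, for all indices and all real $t$ with $|t|\leq2^m$, one has
\begin{itemize}
\item[(a)] $|\gamma^{-1}\lambda_j(y_0)-n_j|\leq\kappa$;
\item[(b)] $|\eta^{-1}\mu_j(y_0,u_0+\gamma t)-(2n_jt-n_j^2)|\leq\kappa$;
\item[(c)] $|\eta^{-1}\nu_{ij}(y_0,u_0+\gamma t)+2n_in_j|\leq\kappa$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(1)] For $S\neq T$, the last coordinate of $f_S(f_T^{-1}(p))$ is smaller than $z_0$.
\item[(2)] $\|f_T^{-1}(p)-p\|_\infty\leq\max\{2^m\gamma,\ (4^m+1)\eta\}$ for all $T$.
\end{itemize}
\end{lemma}

\begin{proof}
For every $S$ we have the identity
\[
\sum_{j\in S}(2n_jt-n_j^2)-\sum_{i,j\in S,\ i<j}2n_in_j=2n_St-n_S^2=t^2-(t-n_S)^2.
\]
The function $\varphi_S$ is a sum of at most $m^2$ terms, so (b) and (c) give
\begin{equation}\label{eq:approx}
\big|\eta^{-1}\varphi_S(y_0,u_0+\gamma t)-t^2+(t-n_S)^2\big|\leq\tfrac15\quad\mbox{ for }|t|\leq2^m.
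\end{equation}
Write $u_T=u_0+\gamma t_T$. By (a) we have $|t_T-n_T|\leq m\kappa\leq\frac14$. Hence $|t_T|\leq2^m$, and $|t_T-n_S|\geq\frac34$ for $S\neq T$. Using \eqref{eq:approx} for $S$ and for $T$, we obtain
\[
\eta^{-1}\big(\varphi_S(y_0,u_T)-\varphi_T(y_0,u_T)\big)\leq-\tfrac9{16}+\tfrac1{16}+\tfrac25<0.
\]
By \eqref{eq:last}, this proves (1). Also $|u_T-u_0|\leq2^m\gamma$, and \eqref{eq:approx} gives $|\varphi_T(y_0,u_T)|\leq(4^m+1)\eta$. So (2) follows from \eqref{eq:inverse}.
\end{proof}

\section{Finite sets do not determine lattice polytopes}

We now choose triangular data for an arbitrary finite set. The function $\nu_{ij}$ has to vanish at two prescribed points and yet be almost constant near $p$. We achieve this by moving $p$ far away from them.

\begin{proof}[Proof of Theorem \ref{thm:first}]
Let $W=\{w_1,\dots,w_m\}$, and write $w_{j,k}$ for the $k$th coordinate of $w_j$. Put $\ell_j=x_1+w_{j,1}$. For $i<j$, fix a nonzero affine function
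\[
N_{ij}=D_{ij}u+E_{ij}x_1+F_{ij}
\]
with integer coefficients that vanishes at $-w_i$ and $-w_j$. It exists because any two points of $\Z^2$ lie on a rational line.

Let $r$ be a large integer. The constants in $O(\cdot)$ below depend only on $W$ and the $N_{ij}$. Put
\[
\delta_j=r^2+w_{j,1},\qquad\gamma=\delta_1\cdots\delta_m,\qquad p=r^2e_1+r\gamma\,e_{d-1}.
\]
For large $r$ we have $\delta_j\geq r^2/2\geq1$, and so $\gamma\geq r^2/2$. Consider the lattice $(d-1)$-simplex
\[
B=p+\conv\{e_1,\dots,e_{d-1},\,-e_1-\dots-e_{d-1}\}\subset\{z=0\},
\]
which contains $p$ in its relative interior.

Let $(y',u',0)\in B$ and $|t|\leq2^m$. At the point $(y',u'+\gamma t)$ we have $x_1=r^2+O(1)$ and $u=r\gamma+\gamma t+O(1)$. If $D_{ij}\neq0$, the value of $N_{ij}$ there is $D_{ij}r\gamma+O(\gamma)$. If $D_{ij}=0$, then $E_{ij}\neq0$ and the value is $E_{ij}r^2+O(1)$. In both cases $N_{ij}(p)\neq0$ for large $r$, and
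\begin{equation}\label{eq:ratio}
N_{ij}(y',u'+\gamma t)/N_{ij}(p)=1+O(1/r).
\end{equation}
For a positive integer $\eta$, define
\[
\lambda_j=\frac{\gamma n_j}{\delta_j}\,\ell_j,\qquad
\mu_j=\eta\Big(\frac{2n_j}{\gamma}(u+w_{j,d-1})+b_j\ell_j\Big),\qquad
\nu_{ij}=-2\eta\,n_in_j\frac{N_{ij}}{N_{ij}(p)},
\]
where $b_j\in\Q$ is determined by $\mu_j(p)=-\eta n_j^2$. Since $\ell_j(p)=\delta_j$, we have $b_j\delta_j=O(r)$, and so $b_j=O(1/r)$. These functions vanish at the required points. By \eqref{eq:ratio} and the definitions,
\begin{align*}
\gamma^{-1}\lambda_j(y')&=n_j+O(1/r),\\
\eta^{-1}\mu_j(y',u'+\gamma t)&=2n_jt-n_j^2+O(1/r),\\
\eta^{-1}\nu_{ij}(y',u'+\gamma t)&=-2n_in_j+O(1/r),
\end{align*}
and the left-hand sides do not depend on $\eta$. Fix $r$ so large that all the errors are at most $\kappa$. Then choose $\eta$ so that all $\mu_j$ and $\nu_{ij}$ have integer coefficients. The $\lambda_j$ have integer coefficients because $\delta_j$ divides $\gamma$.

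We now have triangular data that satisfy (a), (b) and (c) of Lemma \ref{lem:parabola} at every point of $B$. Hence \eqref{eq:position} holds with $\alpha=z$ and $R=\varnothing$. Apply Proposition \ref{prop:attach} with $v=e_d$ and $\varepsilon=1/k$, where $k$ is a large integer. The resulting polytopes $K_\ev$ and $K_\od$ are distinct, and each has at most $d\,2^m+2^{m-1}$ vertices.

It remains to make the vertices integral. Let $\sigma(y,u,z)=(y,u,kz)$, and put
\[
P=\sigma(K_\ev),\qquad Q=\sigma(K_\od).
\]
The vertices of $f_S^{-1}(B)$ are lattice points, and so is $\sigma(f_S^{-1}(q))=\sigma(f_S^{-1}(p))+e_d$. Thus $P$ and $Q$ are distinct lattice $d$-polytopes. The maps $g_S=\sigma f_S\sigma^{-1}$ come from the triangular data $\lambda_j,k\mu_j,k\nu_{ij}$, so they form a switching family for $W$. Applying $\sigma$ to \eqref{eq:decomp} gives
\[
\sigma(K_\F)=\sigma(K_0)\sqcup\bigsqcup_{S\in\F}g_S^{-1}\big(\sigma(C\setminus B)\big).
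\]
Lemma \ref{lem:switch} now shows that $P\sim_WQ$.
\end{proof}

\begin{remark}\label{rem:lines}
By Lemma \ref{lem:triangular}, the same polytopes have equal real Ehrhart functions after translation by any vector in $W+\Z e_d$. So an infinite set that affinely spans $\R^d$ can also fail to determine lattice polytopes.
\end{remark}

\begin{example}
Let $d=3$ and $(w_1,w_2,w_3)=(0,e_1,e_2)$. Put $p=(1,200,0)$ and $\eta=40400$, and consider the triangular data
\[
\begin{array}{lll}
\lambda_1=y,&\mu_1=\eta\,(2u-401y),&\nu_{12}=-808u,\\
\lambda_2=y+1,&\mu_2=\eta\,(4u-402(y+1)),&\nu_{13}=-8\eta y,\\
\lambda_3=4y,&\mu_3=\eta\,(8(u+1)-1624y),&\nu_{23}=-3200(y+u+1).
\end{array}
\]
Then $u_T=200+n_T$, and
\[
\varphi_S(1,200+t)=\eta\,(2n_St-n_S^2)-c_St\quad\mbox{ with }0\leq c_S\leq4008.
\]
For $S\neq T$, the number \eqref{eq:last} equals
\[
-\eta\,(n_S-n_T)^2+(c_T-c_S)n_T\leq-40400+7\cdot4008<0.
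\]
So \eqref{eq:position} holds for $\alpha=z$, $R=\varnothing$ and a small rational triangle $B$ around $p$. Proposition \ref{prop:attach} gives two distinct rational $3$-polytopes, with at most $28$ vertices each, that are not told apart by the affinely spanning set $\{0,e_1,e_2,e_3\}$.
\end{example}

\section{Convex bodies with no finite witness set}

Throughout this section $d\geq4$. The variable $y$ now has at least two coordinates, and this allows us to find triangular data near a generic point.

\begin{lemma}\label{lem:small}
Let $w_1,\dots,w_m\in\Z^d$ and $\rho>0$. Let $p=(y_0,u_0,z_0)$ be a point whose coordinates, together with $1$, are linearly independent over $\Q$. There are triangular data such that conclusion {\rm(1)} of Lemma \ref{lem:parabola} holds and $\|f_T^{-1}(p)-p\|_\infty<\rho$ for all $T$.
\end{lemma}

\begin{proof}
The affine functions of $y$ with integer coefficients that vanish at $-w_j$ form a group $G_j$ of rank $d-2$. The affine functions of $(y,u)$ with integer coefficients that vanish at $-w_i$ and $-w_j$ form a group $G_{ij}$ of rank at least $d-2$. Evaluation at $p$ is injective on these groups. Since $d-2\geq2$, the image of each of them is dense in $\R$.

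The order of the following choices matters. First take $\eta>0$ with $(4^m+1)\eta<\rho$. Next choose $\nu_{ij}\in G_{ij}$ with
\[
|\eta^{-1}\nu_{ij}(p)+2n_in_j|\leq\kappa/2.
\]
Let $D\geq1$ bound the absolute values of the coefficients of $u$ in all the $\nu_{ij}$. Then take $\gamma>0$ so small that
\[
2^m\gamma<\rho\quad\mbox{ and }\quad2^m\gamma D\leq\eta\kappa/2.
\]
Condition (c) of Lemma \ref{lem:parabola} now holds. By density, we can choose $\lambda_j\in G_j$ satisfying (a).

Finally, let $k_j$ be an integer with $|k_j-2\eta n_j/\gamma|\leq1$, and put
\[
\mu_j=k_j(u+w_{j,d-1})+h_j,
\]
where $h_j\in G_j$ is chosen so that $|\eta^{-1}\mu_j(p)+n_j^2|\leq\kappa/2$. We have $\mu_j(y_0,u_0+\gamma t)=\mu_j(p)+k_j\gamma t$, and
\[
|\eta^{-1}k_j\gamma t-2n_jt|\leq2^m\gamma/\eta\leq\kappa/2\quad\mbox{ for }|t|\leq2^m.
\]
So (b) holds as well, and Lemma \ref{lem:parabola} gives both assertions.
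\end{proof}

Let $M$ be a convex body and let $a\in\Z^d$ be primitive. Suppose that the hyperplane $\{\langle a,x\rangle=b\}$, where $b\in\R$, meets the interior of $M$. We call
\[
D=M\cap\{\langle a,x\rangle\geq b\}
\]
a {\bf cap} of $M$, and $R=M\cap\{\langle a,x\rangle=b\}$ its {\bf base}.

\begin{proposition}\label{prop:cap}
Let $D$ be a cap of a convex body with base $R$, and let $W\subset\Z^d$ be finite and nonempty. There are distinct convex bodies $D^0$ and $D^1$, both containing $R$ and contained in $D$, such that $D^0\sim_WD^1$.
\end{proposition}

\begin{proof}
For $A\in\GL_d(\Z)$, the relations $X\sim_WY$ and $AX\sim_{AW}AY$ are equivalent. So we may assume $\langle a,x\rangle=x_1$.

Choose $p=(y_0,u_0,z_0)$ in the interior of $D$ as in Lemma \ref{lem:small}. Its first coordinate $p_1$ is larger than $b$. By that lemma, there are triangular data for $W$ such that every $f_T^{-1}(p)$ lies in the interior of $D$ and conclusion (1) of Lemma \ref{lem:parabola} holds. For $N>0$, consider
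\[
\alpha(x)=z-z_0+N(x_1-p_1).
\]
The maps $f_S$ do not change $x_1$. Hence $\alpha(f_S(f_T^{-1}(p)))<0$ for $S\neq T$, whatever $N$ is. For $x\in R$ we have
\[
\alpha(f_S(x))=z-z_0+\varphi_S(y,u)-N(p_1-b).
\]
Since $R$ is compact, we can fix $N$ so large that this is negative for all $S$ and all $x\in R$.

By continuity, \eqref{eq:position} holds for a sufficiently small simplex $B\subset\{\alpha=0\}$ that contains $p$ in its relative interior. Take $B$ and $\varepsilon$ so small that also $f_S^{-1}(C)\subset D$ for all $S$. The bodies $D^0=K_\ev$ and $D^1=K_\od$ of Proposition \ref{prop:attach} have the required properties.
\end{proof}

Disjoint caps can be modified independently.

\begin{lemma}\label{lem:glue}
Let $D_1,D_2,\dots$ be pairwise disjoint caps of a convex body $M$, with bases $R_1,R_2,\dots$. For each $n$, let $D_n'$ be a convex body with $R_n\subset D_n'\subset D_n$. Then
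\[
M'=\Big(M\setminus\bigcup_nD_n\Big)\sqcup\bigsqcup_nD_n'
\]
is a convex body.
\end{lemma}

\begin{proof}
Let $M_n^-=(M\setminus D_n)\cup R_n$, which is the intersection of $M$ with a closed half-space, and let $M_n=M_n^-\cup D_n'$. A segment from a point of $M_n^-$ to a point of $D_n'$ lies in $M$, so it passes through $R_n$. As $R_n$ is contained in both of these convex sets, the segment lies in $M_n$. Thus $M_n$ is compact and convex. Since the caps are disjoint, we have $M'=\bigcap_nM_n$. This set contains $D_1'$, so it has nonempty interior.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Strictly convex bodies with a unique supporting hyperplane at each boundary point are dense among all convex bodies \cite[\S2.7]{Schneider}. Let $M$ be such a body and let $\delta>0$. It suffices to find a body $K$ with the stated property within distance $\delta$ of $M$.

Choose primitive vectors $a_1,a_2,\ldots\in\Z^d$ whose directions are distinct and converge to a direction different from all of them. Let $\xi_n$ be the unique point of $M$ at which $\langle a_n,\cdot\rangle$ is maximal. The points $\xi_n$ are distinct, and they converge to a point different from all of them. So there are pairwise disjoint open balls $U_n\ni\xi_n$ of diameter less than $\delta/n$. By strict convexity, $M$ has a cap $D_n\subset U_n$ with normal vector $a_n$.

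Let $W_n=[-n,n]^d\cap\Z^d$, and let $D_n^0,D_n^1$ be the bodies given by Proposition \ref{prop:cap} for $D_n$ and $W_n$. For a sequence $\tau=(\tau_1,\tau_2,\dots)$ of zeros and ones, put
\[
K^\tau=\Big(M\setminus\bigcup_nD_n\Big)\sqcup\bigsqcup_nD_n^{\tau_n}.
\]
Each $K^\tau$ is a convex body by Lemma \ref{lem:glue}. It lies within distance $\delta$ of $M$, because it contains the base of every $D_n$. Since $K^\tau\cap D_n=D_n^{\tau_n}$, distinct sequences give distinct bodies. Let $K$ be the body given by the zero sequence.

Let $W\subset\Z^d$ be finite, and take any $n_0$ with $W\subset W_{n_0}$. Suppose that $\tau_n=0$ for all $n<n_0$. Then $D_n^{\tau_n}\sim_WD_n^0$ for every $n$. Lattice point counts are additive over countable disjoint unions, so $K^\tau\sim_WK$. There are continuum many such $\tau$, and the corresponding bodies lie within distance $\delta/n_0$ of $K$. As $n_0$ can be arbitrarily large, the theorem follows.
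\end{proof}

\section{Infinite sets of translations}

For $w\in\Z^d$ we have
\[
L_{K+w}(s)=\#\big((sK+sw)\cap\Z^d\big),
\]
so this number is the lattice point count of the translates of $sK$, evaluated at the point $sw$ of the torus $\R^d/\Z^d$. For integral dilations and rational translations, this way of reading the count is used in \cite[Lemma 2.4]{HMY}. In our setting $s$ is real. If $w$ is long and far from the simple rational hyperplanes, then $sw$ explores the whole torus while $sK$ hardly changes.

\begin{lemma}\label{lem:dense}
Suppose that $W\subset\Z^d$ is not contained in a finite union of lattice hyperplanes. Let $I\subset\R$ be a compact interval of positive length, and let $V\subset\R^d$ be a nonempty open set. There are $w\in W$, $s\in I$ and $\zeta\in\Z^d$ with $\zeta-sw\in V$.
\end{lemma}

\begin{proof}
For each $n\geq1$, the assumption gives a $w_n\in W$ such that $|\langle a,w_n\rangle|>n$ for all $a\in\Z^d$ with $0<\|a\|_\infty\leq n$. For every fixed $a\in\Z^d\setminus\{0\}$ and large $n$, we then have
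\[
\Big|\int_Ie^{-2\pi is\langle a,w_n\rangle}\,ds\Big|\leq\frac1{\pi|\langle a,w_n\rangle|}\longrightarrow0\qquad(n\to\infty).
\]
Trigonometric polynomials are dense in the continuous functions on $\R^d/\Z^d$. Hence the images of the uniform probability measure on $I$ under the maps $s\mapsto-sw_n$ converge weakly to the Haar measure. For large $n$, they give positive mass to the image of $V$ in the torus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:third}]
Suppose $K\neq K'$. A convex body is the closure of its interior, so after exchanging $K$ and $K'$ if necessary, there is an open ball $U\subset K\setminus K'$. Choose a short compact interval $I\subset\R_{>0}$ and a nonempty open set $V$ such that
\[
s\cdot\operatorname{diam}(K\cup K')<1\quad\mbox{ and }\quad V\subset sU\qquad\mbox{for all }s\in I.
\]
Take $w$, $s$ and $\zeta$ as in Lemma \ref{lem:dense}. Then $\zeta\in s(K+w)$ and $\zeta\notin s(K'+w)$. Any lattice point of $s(K'+w)$ would be at distance less than $1$ from $\zeta$, so there is none. Thus $L_{K+w}(s)\geq1$ and $L_{K'+w}(s)=0$.
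\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:criterion}]
The implication (1) $\Rightarrow$ (2) is trivial, and (2) $\Rightarrow$ (3) follows from Theorem \ref{thm:first}. If $W$ is infinite, then by the assumption finitely many hyperplanes cannot cover it. So Theorem \ref{thm:third} gives (3) $\Rightarrow$ (1).
\end{proof}

\section{Problems}

We end with the cases that our arguments leave undecided.

\subsection*{Low dimensions}
The maps \eqref{eq:family} use two coordinates for the parabola and at least one more to accommodate the points of $W$. Lemma \ref{lem:small} needs a fourth coordinate to make the values of $\lambda_j$ and $\nu_{ij}$ dense. We do not know whether these restrictions reflect a real change of behavior.

\begin{problem}
Is there a finite set $W\subset\Z^2$ that tells apart all planar convex bodies? Does every convex body in $\R^2$, or in $\R^3$, have a finite witness set?
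\end{problem}

\subsection*{Sets lying in finitely many hyperplanes}
For $d\geq3$, finitely many lattice lines in direction $e_d$ are never enough by Remark \ref{rem:lines}. A set that escapes every finite union of lattice hyperplanes is always enough by Theorem \ref{thm:third}.

\begin{problem}
Characterize the sets $W\subset\Z^d$ such that $K\sim_WK'$ implies $K=K'$ for all convex bodies $K,K'\subset\R^d$.
\end{problem}

\end{document}
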